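\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\LL}{\mathscr L}
\newcommand{\CC}{\mathscr C}
\newcommand{\DD}{\mathscr D}
\newcommand{\EE}{\mathscr E}
\newcommand{\So}{\Sigma^{\circ}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\fp}{\mathfrak p}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\title{Harder-Narasimhan games without chain conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

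\begin{document}

\begin{abstract}
Chen and Jeannin attached a unique Harder-Narasimhan filtration to a convex game on a bounded lattice, assuming two chain conditions and totally ordered pay-offs. We prove existence and uniqueness on every complete lattice with neither chain condition, the filtration being possibly infinite. The total order can be dropped as well, for a Pareto version of semi-stability, provided that a weak form of the descending chain condition is kept; some such proviso is unavoidable. For totally ordered pay-offs on an arbitrary bounded lattice, we give a necessary and sufficient condition for a finite filtration to exist, and a canonical completion in which convexity alone yields a filtration made up of semi-stable steps. The results are applied to arbitrary modules over a Noetherian ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Harder and Narasimhan \cite{HN}, a non-zero vector bundle on a regular projective curve is, in exactly one way, a successive extension of semi-stable bundles of strictly decreasing slopes. The same pattern occurs for quiver representations, for filtered vector spaces and for Euclidean lattices, and it has been axiomatised many times, both for categories \cite{Rud,Bri,Joy,Chen,Li,Tre} and for modular lattices \cite{Cor}. These formalisms have two kinds of hypotheses in common. The slopes lie in a totally ordered set, and a rank function or a pair of chain conditions forces the construction to stop after finitely many steps.

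The games of Chen and Jeannin \cite{CJ} give a particularly general setting, which includes the normed lattices of \cite{CM}. Let $\LL$ be a bounded lattice with least element $\bot$ and greatest element $\top\neq\bot$, and let $S$ be a complete lattice. A \emph{pay-off function} is a map $\mu$ from $P_<(\LL)=\{(x,y)\in\LL^2\mid x<y\}$ to $S$. Alice chooses $x$ and wants $\mu(x,y)$ to be small, whereas Bob chooses $y$ and wants it to be large. For $x<y$ one puts
\[\mu_{\max}(x,y)=\sup_{x<b\le y}\mu(x,b),\qquad
\mu_A(x,y)=\inf_{x\le a<y}\mu_{\max}(a,y),\]
and $\mu_A(y)=\mu_A(\bot,y)$. We call $\mu_A(x,y)$ the \emph{slope} of the pair $(x,y)$. This pair is \emph{semi-stable} if no $b$ with $x<b\le y$ satisfies $\mu_A(x,b)>\mu_A(x,y)$. Consider three conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{Convexity}: $\mu(x\wedge y,x)\le\mu(y,x\vee y)$ whenever $x\not\le y$.
\item The lattice $\LL$ has no infinite strictly ascending sequence.
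\item For no $a\in\LL$ is there a sequence $x_0>x_1>\cdots$ of elements $>a$ along which $\mu_A(a,x_n)$ is strictly increasing.
\end{enumerate}
According to \cite[Theorem 1.1]{CJ}, if $S$ is totally ordered and (a), (b), (c) hold, then there is exactly one sequence
\begin{equation}\label{Equ: finite}
\bot=a_0<a_1<\cdots<a_n=\top
\end{equation}
whose steps $(a_{i-1},a_i)$ are semi-stable with strictly decreasing slopes. This theorem has been verified in Lean by Yuan \cite{Yuan}. When $S$ is only partially ordered, a filtration is constructed in \cite[\S3.3]{CJ} under the further assumption that the infima defining $\mu_A$ are attained, but no uniqueness statement is given.

The purpose of this article is to find out what remains when (b), (c) and the total order are given up. Infinite filtrations must then be allowed. By a \emph{filtration} we mean a totally ordered subset of $\LL$ containing $\bot$ and $\top$, and by a \emph{jump} a pair of consecutive terms. One might ask for a filtration stable under suprema and infima, whose jumps are semi-stable with decreasing slopes. Such a filtration need not exist, and it need not be unique, even for the subgroups of $\mathbb Z$ (Example \ref{Ex: naive}). The right conditions involve all the terms of the filtration.

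To state them, let $P\subseteq S$ be the set of all slopes. For $x\le y$, put
\[\Sigma(x,y)=\{t\in P\mid t\le\mu_A(x,b)\text{ for some $b$ with }x<b\le y\}.\]
We say that $(x,y)$ \emph{dominates} $(x',y')$, and we write $(x',y')\prec(x,y)$, if each element of $\Sigma(x',y')$ is strictly smaller than some element of $\Sigma(x,y)$. A pair $(x,y)\in P_<(\LL)$ is \emph{Pareto semi-stable} if it dominates no pair $(w,y)$ with $x\le w<y$. In both situations considered in \cite{CJ}, this is the same as being semi-stable (Proposition \ref{Pro: Pareto}). A filtration $\CC$ is called a \emph{Harder-Narasimhan filtration} if the following hold.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item If $b\in\CC\setminus\{\bot\}$, there is no $w<b$ in $\LL$ such that $(w,b)\prec(a,b)$ for all $a\in\CC$ with $a<b$.
\item If $a<b<c$ are in $\CC$, then $(b,c)\prec(a,b)$.
\item Every non-empty $B\subseteq\CC$ has a lower bound $e\in\CC$ such that $\Sigma(e,\top)\subseteq\bigcup_{b\in B}\Sigma(b,\top)$.
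\end{enumerate}
The first two conditions express semi-stability and the decrease of slopes. The third is a closure condition, which is automatic for finite filtrations. If $S$ is totally ordered, the finite Harder-Narasimhan filtrations are precisely the sequences \eqref{Equ: finite} of Chen and Jeannin (Proposition \ref{Pro: finite}).

Finally, a \emph{cut} is a subset $D$ of $P$ such that $s<t$ for all $s\in D$ and $t\in P\setminus D$. Two slopes lie in the same \emph{block} if they belong to the same cuts. We can now state the main theorem.

\begin{theo}\label{Thm: main}
Let $\LL$ and $S$ be complete lattices and let $\mu:P_<(\LL)\to S$ be convex. Assume the following condition, which holds whenever $S$ is totally ordered, and also whenever \textup{(c)} holds.
\begin{enumerate}
\item[$(\mathrm c^*)$] For no $a\in\LL$ is there a sequence $x_0>x_1>\cdots$ of elements $>a$ along which $\mu_A(a,x_n)$ is strictly increasing and stays in a single block.
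\end{enumerate}
Then $\mu$ has a unique Harder-Narasimhan filtration $\CC$. Moreover:
\begin{enumerate}
\item Each jump of $\CC$ is Pareto semi-stable and dominates all later jumps. If $S$ is totally ordered, the jumps are semi-stable and their slopes are strictly decreasing.
\item If \textup{(c)} holds, then $\CC$ is well-ordered. If \textup{(b)} and \textup{(c)} hold, then $\CC$ is the unique finite sequence \eqref{Equ: finite} whose steps are Pareto semi-stable, each one dominating the next.
\end{enumerate}
\end{theo}

A bounded lattice satisfying (b) is complete, so this contains \cite[Theorem 1.1]{CJ}. For totally ordered $S$, no chain condition is left. For partially ordered $S$, we obtain uniqueness as well as existence, without assuming that any infimum is attained.

None of the new ingredients can simply be omitted. Every bounded lattice that is not complete carries a convex game with values in $\{0,1\}$ and with no Harder-Narasimhan filtration. For partially ordered $S$, already a four-element lattice may have no canonical filtration with semi-stable steps. Without $(\mathrm c^*)$, existence can fail even under (b), and uniqueness can fail for reasons of symmetry. These facts are proved in \S\ref{Sec: limits}. We do not claim that $(\mathrm c^*)$ is necessary for each individual game.

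Here is an application to commutative algebra. Let $R$ be a commutative Noetherian ring and let $M$ be a non-zero $R$-module, not necessarily of finite type. Order $\Spec(R)$ either by inclusion or by a total order extending inclusion. For submodules $N'\subsetneq N$ of $M$, let $\mu(N',N)$ be the set of primes that are $\le$ some element of $\Ass(N/N')$.

\begin{theo}\label{Thm: modules}
This game has a unique Harder-Narasimhan filtration, which is stable under unions and intersections. For each jump $(N',N)$, the set $\Ass(N/N')$ consists of the maximal elements of $\Ass(M/N')$, and these sets form a partition of $\Ass(M)$. For a total order, the jumps are coprimary. For the order of inclusion, the filtration is well-ordered and the jumps have no embedded primes.
\end{theo}

For a total order, the case of modules of finite type is \cite[Theorem 1.2]{CJ}, and Li \cite[Theorem 1.1]{Li2} constructed and characterised the filtration of an arbitrary module when $\Ass(M)$ is well-ordered.

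We then turn to lattices that need not be complete. For totally ordered pay-offs, we determine exactly when the conclusion of \cite[Theorem 1.1]{CJ} holds.

\begin{theo}\label{Thm: criterion}
Let $\LL$ be a bounded lattice, $S$ a complete totally ordered set and $\mu$ a convex pay-off function. A finite sequence \eqref{Equ: finite} with semi-stable steps of strictly decreasing slopes exists if and only if the following two conditions hold.
\begin{enumerate}
\item[$(\mathrm b')$] Every non-empty $X\subseteq\LL\setminus\{\bot\}$ has an upper bound $y$ such that $\mu_A(y)\ge\mu_A(x)$ for at least one $x\in X$.
\item[$(\mathrm c')$] For every sequence $x_0>x_1>\cdots$ along which $\mu_A(x_n)$ is strictly increasing, there are $N\in\mathbb N$ and $y\ge x_N$ with $\mu_A(y)>\mu_A(x_N)$.
\end{enumerate}
The sequence is then unique.
\end{theo}

Since (b) implies $(\mathrm b')$, it follows for instance that (c) is needed in \cite[Theorem 1.1]{CJ} only for $a=\bot$. When the criterion fails, the filtration of Theorem \ref{Thm: main} may have no jump at all (Example \ref{Ex: measure}). The missing semi-stable pieces appear once the lattice is enlarged.

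\begin{theo}\label{Thm: completion}
Let $\LL$ be a bounded lattice, $S$ a complete totally ordered set and $\mu$ a convex pay-off function. There are a canonical complete lattice $\widehat\LL$, containing $\LL$ as a bounded sublattice, and a canonical convex pay-off function $\widehat\mu:P_<(\widehat\LL)\to S$ with the following properties.
\begin{enumerate}
\item A pair in $P_<(\LL)$ has the same slope for $\mu$ and for $\widehat\mu$, and it is semi-stable for $\mu$ if and only if it is so for $\widehat\mu$.
\item The Harder-Narasimhan filtration of $\widehat\mu$ is stable under all suprema and infima, and there is a jump between any two distinct terms. The jumps are semi-stable with strictly decreasing slopes.
\end{enumerate}
\end{theo}

Several of the ideas used below come from earlier work. Lemma \ref{Lem: convex} is essentially taken from \cite[\S2.2]{CJ}. The truncations of \S\ref{Sec: truncation} are a lattice version of Dickson's torsion subobjects \cite{Dic}; see \cite{RZ} for torsion-theoretic filtrations of upper-continuous modular lattices. Describing the filtration by thresholds on the minimal slope follows \cite{Chen,CM}. Deriving it from a chain of torsion classes follows Treffinger \cite{Tre} and Tattar and Treffinger \cite{TT}, who work in abelian categories under finiteness conditions. Domination is a strict form of one of the set relations used in set-valued optimisation \cite{Kur}.

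There are three further sections. The second section studies the sets $\Sigma(x,y)$ and the truncations. The third proves Theorems \ref{Thm: main} and \ref{Thm: modules}. The fourth proves Theorems \ref{Thm: criterion} and \ref{Thm: completion} and ends with the counterexamples.

\section{Slopes of a Harder-Narasimhan game}

From now on $\LL$ is a bounded lattice with $\bot\ne\top$, $S$ is a complete lattice, and $\mu:P_<(\LL)\to S$ is convex. A subset of an ordered set is a \emph{lower set} if it contains everything below any of its elements. Upper sets are defined dually.

\subsection{Consequences of convexity}

We reprove, in the form that we need, the inequalities of \cite[\S2.2]{CJ}.

\begin{lemm}\label{Lem: convex}
\begin{enumerate}
\item If $u\le x\wedge w$, $x\not\le w$ and $x\vee w\le z$, then
\[\mu_A(u,x)\le\mu_A(w,x\vee w)\le\mu_{\max}(w,z).\]
\item If $x<y<z$, then $\inf\{\mu_A(x,y),\mu_A(y,z)\}\le\mu_A(x,z)\le\mu_A(y,z)$.
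\item If a non-empty set $X$ of elements $>u$ has a supremum $z$, then $\mu_A(u,z)\ge\inf_{x\in X}\mu_A(u,x)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $w\le v<x\vee w$, so that $x\not\le v$. If $x\wedge v<b\le x$, then $b\wedge v=x\wedge v$, and convexity gives $\mu(x\wedge v,b)\le\mu(v,b\vee v)\le\mu_{\max}(v,x\vee w)$. Hence
\[\mu_A(u,x)\le\mu_{\max}(x\wedge v,x)\le\mu_{\max}(v,x\vee w).\]
The infimum over $v$ gives the first inequality. The second holds by definition.

(2) The second inequality holds by definition. Let $x\le w<z$. If $y\le w$, then $\mu_{\max}(w,z)\ge\mu_A(y,z)$. Otherwise $\mu_{\max}(w,z)\ge\mu_A(x,y)$ by (1).

(3) If $u\le w<z$, some $x\in X$ satisfies $x\not\le w$, and $\mu_{\max}(w,z)\ge\mu_A(u,x)$ by (1).
\end{proof}

\subsection{Pareto semi-stability}

The set $\Sigma(x,y)$ is a lower set of $P$. It increases with $y$ and is empty exactly when $x=y$. Let $\So(x,y)$ be the lower set formed by its non-maximal elements. Thus
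\[(x',y')\prec(x,y)\iff\Sigma(x',y')\subseteq\So(x,y).\]
We abbreviate $\Sigma(x,\top)$ to $\Sigma(x)$ and $\So(x,\top)$ to $\So(x)$. These sets describe what lies above $x$, whereas $\mu_A(x)$ describes what lies below. By definition,
\begin{equation}\label{Equ: bound}
t\le\mu_{\max}(x,y)\quad\text{for all }t\in\Sigma(x,y).
\end{equation}
The next lemma says that $\Sigma$ behaves like a set of associated primes.

\begin{lemm}\label{Lem: Sigma}
\begin{enumerate}
\item For all $x,w\in\LL$, one has $\Sigma(x\wedge w,x)\subseteq\Sigma(w,x\vee w)$.
\item If $x\le y\le z$, then $\Sigma(x,z)\subseteq\Sigma(x,y)\cup\Sigma(y,z)$.
\item If $B\subseteq\LL$ has an infimum $e$, then $\Sigma(e)\subseteq\bigcup_{w\in B}\Sigma(w)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Each point follows from Lemma \ref{Lem: convex} (1). If $x\wedge w<b\le x$, then $b\not\le w$, so $\mu_A(x\wedge w,b)\le\mu_A(w,b\vee w)$. If $x<b\le z$, then either $b\le y$ or $\mu_A(x,b)\le\mu_A(y,b\vee y)$. If $b>e$, then $b\not\le w$ for some $w\in B$, so $\mu_A(e,b)\le\mu_A(w,b\vee w)$.
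\end{proof}

In particular, a filtration that is stable under infima satisfies (H3).

\begin{prop}\label{Pro: Pareto}
A semi-stable pair $(x,y)$ is Pareto semi-stable. The converse holds if $S$ is totally ordered or if the infimum defining $\mu_A(x,y)$ is attained.
\end{prop}

\begin{proof}
If $x\le w<y$ and $(w,y)\prec(x,y)$, then $\mu_A(x,y)\le\mu_A(w,y)<\mu_A(x,b)$ for some $b$ with $x<b\le y$. So $(x,y)$ is not semi-stable. Conversely, suppose that $\mu_A(x,y)<\mu_A(x,b)$ for such a $b$. Under either assumption there is $w$ with $x\le w<y$ and $\mu_{\max}(w,y)<\mu_A(x,b)$. Then $(w,y)\prec(x,y)$ by \eqref{Equ: bound}.
\end{proof}

\subsection{Truncations}\label{Sec: truncation}

In this subsection and the next, $\LL$ is complete.

\begin{prop}\label{Pro: tau}
Let $D$ be a lower set of $P$. Among the $x\in\LL$ such that $\Sigma(x)\subseteq D$ there is a least one, denoted by $\tau(D)$. It is the only element $b$ such that $\Sigma(b)\subseteq D$ and $\Sigma(w,b)\not\subseteq D$ for all $w<b$.
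\end{prop}

\begin{proof}
The set of these $x$ contains $\top$, and it contains its infimum by Lemma \ref{Lem: Sigma} (3). Let $b$ belong to this set. By Lemma \ref{Lem: Sigma} (2), an element $w<b$ satisfies $\Sigma(w,b)\subseteq D$ if and only if $\Sigma(w)\subseteq D$. Such a $w$ exists if and only if $b\neq\tau(D)$.
\end{proof}

The map $\tau$ reverses the order, and $\tau(P)=\bot$, $\tau(\varnothing)=\top$.

\subsection{Blocks and maximal slopes}

Cuts are lower sets. They are totally ordered by inclusion and are stable under unions and intersections. Hence every block $K$ can be written as $K^+\setminus K^-$, where $K^+$ is the smallest cut containing $K$ and $K^-$ is the largest cut disjoint from $K$. Every cut either contains $K^+$ or is contained in $K^-$. If $S$ is totally ordered, every lower set of $P$ is a cut and the blocks are singletons, so $(\mathrm c^*)$ holds. We shall often use the following immediate fact:
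\begin{equation}\label{Equ: cut}
\text{if $D$ is a cut and $\Sigma(x,y)\not\subseteq D$, then $D\subseteq\So(x,y)$.}
\end{equation}

\begin{lemm}\label{Lem: maximal}
Let $a\in\LL$. Assume either that \textup{(c)} holds, or that $(\mathrm c^*)$ holds and there is a block $K$ with $\Sigma(a)\subseteq K^+$ and $\Sigma(a)\not\subseteq K^-$. Then every element of $\Sigma(a)$ is bounded above by a maximal element of $\Sigma(a)$.
\end{lemm}

\begin{proof}
Suppose that $t_0\in\Sigma(a)$ is a counterexample. In the second case we may enlarge $t_0$ and assume $t_0\in K$. Given $t_n\in\Sigma(a)$ with $t_n\ge t_0$, put
\[x_n=\sup\{x>a\mid\mu_A(a,x)\ge t_n\}.\]
Lemma \ref{Lem: convex} (3) gives $\mu_A(a,x_n)\ge t_n$. This slope is therefore not maximal in $\Sigma(a)$, and we choose $t_{n+1}\in\Sigma(a)$ strictly above it. The slopes $\mu_A(a,x_n)$ are strictly increasing. Since $x_{n+1}\le x_n$, the sequence $(x_n)$ is strictly decreasing. This contradicts (c). In the second case all these slopes lie in $K$, which contradicts $(\mathrm c^*)$.
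\end{proof}

\section{Harder-Narasimhan filtration}

In this section we first relate (H1), (H2) and (H3) to the usual conditions. We then prove Theorem \ref{Thm: main}, make it explicit for totally ordered pay-offs, and apply it to modules.

\subsection{First properties}

For a term $b$ of a filtration $\CC$, put
\[E_\CC(b)=\bigcap_{a\in\CC,\ a<b}\So(a),\]
with the convention $E_\CC(\bot)=P$.

\begin{lemm}\label{Lem: axioms}
Let $\CC$ be a filtration satisfying \textup{(H2)}.
\begin{enumerate}
\item If $a<b$ are in $\CC$, then $\Sigma(a,b)=\Sigma(a)$ and $\Sigma(b)\subseteq\So(a)$.
\item If \textup{(H3)} holds and $D\subseteq P$, then $\{b\in\CC\mid\Sigma(b)\subseteq D\}$ has a least element.
\item If $\LL$ is complete, \textup{(H1)} holds if and only if $b=\tau(E_\CC(b))$ for all $b\in\CC$. In that case $b=\tau(D)$ for every lower set $D$ with $\Sigma(b)\subseteq D\subseteq E_\CC(b)$.
\end{enumerate}
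\end{lemm}

\begin{proof}
One has $\Sigma(b)\subseteq\So(a,b)$, by (H2) if $b<\top$ and trivially if $b=\top$. Lemma \ref{Lem: Sigma} (2) now gives (1). The set in (2) contains $\top$, and it contains the lower bound provided by (H3). By (1), one has $\Sigma(b)\subseteq E_\CC(b)$, and (H1) says that $\Sigma(w,b)\not\subseteq E_\CC(b)$ for all $w<b$. So (3) follows from Proposition \ref{Pro: tau}.
\end{proof}

\begin{prop}\label{Pro: finite}
Each jump of a Harder-Narasimhan filtration is Pareto semi-stable and dominates all later jumps. Conversely, a finite sequence \eqref{Equ: finite} whose steps are Pareto semi-stable, each one dominating the next, is a Harder-Narasimhan filtration. If $S$ is totally ordered, these conditions mean that the jumps are semi-stable with strictly decreasing slopes.
\end{prop}

\begin{proof}
If $(a,b)$ is a jump, Lemma \ref{Lem: axioms} (1) gives $E_\CC(b)=\So(a)=\So(a,b)$. Hence $(a,b)$ is Pareto semi-stable by (H1), and a later jump $(a',b')$ satisfies $\Sigma(a',b')=\Sigma(a')\subseteq\So(a,b)$.

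For the converse, the sets $\Sigma(a_{i-1},a_i)$ decrease with $i$. By Lemma \ref{Lem: Sigma} (2), one has $\Sigma(a_{i-1},a_j)=\Sigma(a_{i-1},a_i)$ for $i\le j$. This gives (H2), and (H3) is trivial. Suppose that $w<a_j$ violates (H1). Let $i$ be the least index with $a_i\not\le w$. Then $1\le i\le j$, $a_{i-1}\le w\wedge a_i<a_i$, and
\[\Sigma(w\wedge a_i,a_i)\subseteq\Sigma(w,a_j)\subseteq\So(a_{i-1},a_j)=\So(a_{i-1},a_i)\]
by Lemma \ref{Lem: Sigma} (1). This contradicts the Pareto semi-stability of $(a_{i-1},a_i)$.

If $S$ is totally ordered, the slope of a semi-stable pair $(x,y)$ is the greatest element of $\Sigma(x,y)$. The last assertion thus follows from Proposition \ref{Pro: Pareto}.
\end{proof}

\subsection{Existence}

In this subsection and the next, $\LL$ is complete and $(\mathrm c^*)$ holds. We truncate at all cuts, and inside each block we remove the maximal slopes one layer at a time.

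\begin{defi}\label{Def: construction}
For a block $K$ and an ordinal $\beta$, define recursively
\begin{equation}\label{Equ: recursion}
D_{K,\beta}=K^-\cup\Big(K^+\cap\bigcap_{\alpha<\beta}\So(a_{K,\alpha})\Big),\qquad a_{K,\beta}=\tau(D_{K,\beta}).
\end{equation}
Thus $D_{K,0}=K^+$, the lower sets $D_{K,\beta}$ decrease with $\beta$, and the elements $a_{K,\beta}$ increase. Let $\DD$ be the set of all cuts and all sets $D_{K,\beta}$, and put
\[\CC_\mu=\{\tau(D)\mid D\in\DD\}.\]
\end{defi}

Since $K^-\subseteq D_{K,\beta}\subseteq K^+$, the set $\DD$ is totally ordered by inclusion. It contains $P$ and $\varnothing$, so $\CC_\mu$ is a filtration.

\begin{lemm}\label{Lem: D}
\begin{enumerate}
\item For each block $K$, one has $D_{K,\beta}=K^-$ for $\beta$ large enough.
\item If $\EE\subseteq\DD$ has no greatest element, then each member of $\EE$ is contained in a cut which is itself contained in a member of $\EE$.
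\item The set $\DD$ is stable under non-empty unions and intersections.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Choose $\beta$ with $D_{K,\beta+1}=D_{K,\beta}$ and write $a=a_{K,\beta}$. Then $\Sigma(a)\subseteq D_{K,\beta+1}\subseteq K^-\cup\So(a)$. If $\Sigma(a)\not\subseteq K^-$, Lemma \ref{Lem: maximal} provides a maximal element of $\Sigma(a)$ outside $K^-$, which is impossible. So $\Sigma(a)\subseteq K^-$ and $D_{K,\beta+1}=K^-$.

(2) Only a member of the form $D_{K,\beta}$ needs an argument. If no member of $\EE$ contained $K^+$, all members containing $D_{K,\beta}$ would be of the form $D_{K,\alpha}$, and the least such $\alpha$ would give a greatest element. So the cut $K^+$ is suitable.

(3) By (2), the union of a non-empty subset $\EE$ of $\DD$ is a member of $\EE$ or a union of cuts. Suppose that its intersection $D$ is not a cut. There are $s\in D$ and $t\in P\setminus D$ with $s\not<t$. Also $t\not<s$, since $D$ is a lower set. Hence $s$ and $t$ lie in one block $K$. The members of $\EE$ that omit $t$ have intersection $D$, and they are of the form $D_{K,\beta}$ because they contain $s$. By \eqref{Equ: recursion}, $D=D_{K,\gamma}$, where $\gamma$ is the supremum of one chosen index $\beta$ for each of them.
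\end{proof}

\begin{lemm}\label{Lem: key}
Let $D\in\DD$, $b=\tau(D)$, and $a\in\CC_\mu$ with $a<b$. Then $D\subseteq\So(a,b)$.
\end{lemm}

\begin{proof}
Proposition \ref{Pro: tau} gives $\Sigma(a,b)\not\subseteq D$. By \eqref{Equ: cut}, we are done if $D$ is a cut, and also if $D=D_{K,\beta}$ and $\Sigma(a,b)\not\subseteq K^+$. Assume therefore that $D=D_{K,\beta}$ and $\Sigma(a,b)\subseteq K^+$. Then $\Sigma(a)\subseteq K^+$ by Lemma \ref{Lem: Sigma} (2), so $a\ge a_{K,0}$.

Write $a=\tau(D')$ with $D'\in\DD$. As $a<b$, one has $D'\supsetneq D$. Either $D'\supseteq K^+$, in which case $a=a_{K,0}$, or $D'$ is one of the sets $D_{K,\alpha}$. In both cases $a=a_{K,\alpha}$ for some $\alpha<\beta$. Moreover $\Sigma(a)\not\subseteq K^-$, so $K^-\subseteq\So(a)$ by \eqref{Equ: cut}. Now \eqref{Equ: recursion} yields
\[\Sigma(b)\subseteq D\subseteq\So(a).\]
No maximal element of $\Sigma(a)$ thus lies in $\Sigma(b)$, and by Lemma \ref{Lem: Sigma} (2) they all lie in $\Sigma(a,b)$. Lemma \ref{Lem: maximal} then shows that $\Sigma(a,b)=\Sigma(a)$, whence $D\subseteq\So(a,b)$.
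\end{proof}

\begin{lemm}\label{Lem: greatest}
For $b\in\CC_\mu$, the set $\EE=\{D\in\DD\mid\tau(D)=b\}$ has a greatest element.
\end{lemm}

\begin{proof}
Suppose not. The union $U$ of $\EE$ then lies in $\DD\setminus\EE$, so $a=\tau(U)<b$. The slope $t=\mu_A(a,b)$ belongs to $\Sigma(a)\subseteq U$. By Lemma \ref{Lem: D} (2), it lies in a cut strictly contained in $U$, so there is $s\in U$ with $s>t$. By the same lemma, there are a cut $D'$ and $D\in\EE$ with $s\in D'\subseteq D$.

For every $w<b$, Proposition \ref{Pro: tau} gives an element of $\Sigma(w,b)$ outside $D$, hence greater than $s$. So $\mu_{\max}(w,b)\ge s$ by \eqref{Equ: bound}. Taking the infimum over $a\le w<b$ gives $t\ge s$, a contradiction.
\end{proof}

\begin{theo}\label{Thm: existence}
The filtration $\CC_\mu$ is a Harder-Narasimhan filtration.
\end{theo}

\begin{proof}
Let $a<b<c$ be in $\CC_\mu$, with $b=\tau(D)$ and $D\in\DD$. By Lemma \ref{Lem: key}, $\Sigma(b,c)\subseteq D\subseteq\So(a,b)$. This is (H2).

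For (H3), we may assume that $B$ has no least element. Write each $b\in B$ as $\tau(D_b)$ with $D_b\in\DD$. By Lemma \ref{Lem: D} (3), the element $e=\tau(\bigcup_bD_b)$ lies in $\CC_\mu$. It is a lower bound of $B$, and $\Sigma(e)\subseteq\bigcup_bD_b$. For each $b\in B$ there is $b'<b$ in $B$, and $D_b\subseteq\Sigma(b')$ by Lemma \ref{Lem: key}. This proves (H3).

For (H1), let $b\in\CC_\mu$ and let $D$ be the greatest member of $\DD$ with $\tau(D)=b$. By Lemma \ref{Lem: axioms} (3), it suffices to prove that $E_{\CC_\mu}(b)=D$. Lemma \ref{Lem: key} gives $D\subseteq E_{\CC_\mu}(b)$. Let $t\in P\setminus D$ and let $K$ be its block. By Lemma \ref{Lem: D} (1), there is a least $\beta$ with $t\notin D_{K,\beta}$. By \eqref{Equ: recursion}, $t\notin\So(a_{K,\alpha})$ for some $\alpha<\beta$. Since $t\in D_{K,\alpha}\setminus D$, one has $D\subsetneq D_{K,\alpha}$, so $a_{K,\alpha}<b$ by the choice of $D$. Therefore $t\notin E_{\CC_\mu}(b)$.
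\end{proof}

\subsection{Uniqueness}

\begin{theo}\label{Thm: uniqueness}
Every Harder-Narasimhan filtration $\CC$ of $\mu$ is equal to $\CC_\mu$.
\end{theo}

\begin{proof}
We first show that $\tau(D)\in\CC$ for each $D\in\DD$. Let $b$ be the least term of $\CC$ with $\Sigma(b)\subseteq D$. By Lemma \ref{Lem: axioms} (3), we shall have $b=\tau(D)$ once we know that $D\subseteq\So(a)$ for every $a<b$ in $\CC$. Fix such an $a$, and choose $t\in\Sigma(a)\setminus D$.

If $D$ is a cut, \eqref{Equ: cut} applies. For $D=D_{K,\beta}$ we use induction on $\beta$. If $t\notin K^+$, then $D\subseteq K^+\subseteq\So(a)$. If $t\in K^+$, then $t\notin\So(a_{K,\alpha})$ for some $\alpha<\beta$. The element $a_{K,\alpha}$ is in $\CC$ by induction, and Lemma \ref{Lem: axioms} (1) rules out $a>a_{K,\alpha}$. So $a\le a_{K,\alpha}$ and $\So(a_{K,\alpha})\subseteq\So(a)$. Also $K^-\subseteq\So(a)$, because $t\notin K^-$. Hence $D\subseteq\So(a)$ by \eqref{Equ: recursion}. We have shown that $\CC_\mu\subseteq\CC$.

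Now let $c\in\CC$, and let $e$ be the least term of $\CC_\mu$ with $\Sigma(e)\subseteq\Sigma(c)$. If $a\in\CC_\mu$ and $a<e$, then $\Sigma(a)\not\subseteq\Sigma(c)$. Since $a\in\CC$, this forces $a<c$, and so $\Sigma(c)\subseteq\So(a)$. Thus $\Sigma(e)\subseteq\Sigma(c)\subseteq E_{\CC_\mu}(e)$. Applying Lemma \ref{Lem: axioms} (3) to both filtrations, we get $e=\tau(\Sigma(c))=c$. Hence $c\in\CC_\mu$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Thm: main}]
Point (1) is contained in Proposition \ref{Pro: finite}. Assume (c), and suppose that a non-empty $B\subseteq\CC_\mu$ has no least element. The lower bound $e$ given by (H3) is then strictly below every $b\in B$, so
\[\varnothing\neq\Sigma(e)\subseteq\bigcup_{b\in B}\Sigma(b)\subseteq\So(e).\]
This contradicts Lemma \ref{Lem: maximal}. So $\CC_\mu$ is well-ordered, and it is finite if (b) holds too. Proposition \ref{Pro: finite} gives the rest of (2).
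\end{proof}

\begin{rema}
Assume (b) and (c), and assume that all infima defining $\mu_A$ are attained. Then $\CC_\mu$ is the filtration of \cite[\S3.3]{CJ}, for which Theorem \ref{Thm: main} thus supplies a characterisation. Indeed, the first term of that filtration after $\bot$ is the greatest $x\ne\bot$ such that $\mu_A(y)\ge\mu_A(x)$ implies both $\mu_A(y)=\mu_A(x)$ and $y\le x$. Let $(\bot,a_1)$ be the first jump of $\CC_\mu$. It is semi-stable by Proposition \ref{Pro: Pareto}. If $y\not\le a_1$, then $\mu_A(y)\in\Sigma(a_1)\subseteq\So(\bot,a_1)$, so $\mu_A(y)<\mu_A(y')$ for some $y'\le a_1$. It follows that $a_1$ has the stated property and that no such $y$ has it. One continues on the interval between $a_1$ and $\top$.
\end{rema}

\subsection{Totally ordered pay-offs}

Assume that $\LL$ is complete and that $S$ is totally ordered. For $t\in S$, put
\[F(t)=\tau(\{p\in P\mid p<t\}),\qquad G(t)=\tau(\{p\in P\mid p\le t\}).\]
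Then $G(t)\le F(t)\le G(s)$ for $s<t$. The next result shows in particular that the filtration locates the slopes with arbitrary precision, even where it has no jump.

\begin{prop}\label{Pro: total}
The terms of $\CC_\mu$ are the elements $F(t)$ and $G(t)$, $t\in S$. Moreover:
\begin{enumerate}
\item $F(t)$ is the greatest element of $\{\bot\}\cup\{x\neq\bot\mid\mu_A(x)\ge t\}$.
\item If $G(t)<F(s)$, then $\mu_A(G(t),F(s))\ge s$, and $\mu_A(G(t),y)\le t$ for all $y>G(t)$.
\item The jumps are the pairs $(G(t),F(t))$ with $G(t)\neq F(t)$, and such a jump has slope $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Here $\DD$ consists of all lower sets of $P$. A lower set with supremum $t$ in $S$ is $\{p\le t\}$ or $\{p<t\}$, which gives the first assertion.

By Proposition \ref{Pro: tau} and \eqref{Equ: bound}, $\mu_{\max}(w,F(t))\ge t$ for all $w<F(t)$. So $\mu_A(F(t))\ge t$ unless $F(t)=\bot$. If $x\not\le F(t)$, then $\mu_A(x)\le\mu_A(F(t),x\vee F(t))<t$. This proves (1). Point (2) follows from (1), Lemma \ref{Lem: convex} (2) and the definition of $G(t)$.

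No term lies strictly between $G(t)$ and $F(t)$, so they form a jump if they differ, of slope $t$ by (2). Conversely, let $(a,b)$ be a jump of slope $t$. It is semi-stable, so $\Sigma(a)=\{p\le t\}$ and $E_{\CC_\mu}(b)=\{p<t\}$. Lemma \ref{Lem: axioms} (3) gives $a=G(t)$ and $b=F(t)$.
\end{proof}

\begin{exem}\label{Ex: measure}
Let $\LL$ be the complete lattice of measurable subsets of $S=[0,1]$ modulo null sets, and let $\mu(A,B)$ be the essential supremum of the set $B\setminus A$. Then $\mu$ is convex, and $\mu_A(A,B)$ is the essential infimum of $B\setminus A$. One finds $F(t)=G(t)=[t,1]$, so the filtration has no jump.
\end{exem}

\subsection{Filtrations of modules}

We prove Theorem \ref{Thm: modules}. Here $\LL$ is the lattice of submodules of $M$, and $S$ is the lattice of lower sets of $(\Spec(R),\le)$. Write $\dn\fp$ for the lower set generated by $\fp$. We use the following standard facts about a module $X$ over a Noetherian ring \cite[Chapter IV, \S1]{Bou}. Its support consists of the primes containing an associated prime. If $\fp$ is minimal for inclusion in $\Ass(X)$, then $\fp$ is the only associated prime of the image of $X$ in $X_\fp$. If $X$ is of finite type, then $\Ass(X)$ is finite.

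\begin{proof}[Proof of Theorem \ref{Thm: modules}]
The isomorphism $N_1/(N_1\cap N_2)\cong(N_1+N_2)/N_2$ shows that $\mu$ is convex. One has $\mu_{\max}=\mu$. Every non-zero quotient of $N/N'$ has an associated prime in $\Supp(N/N')$, and every minimal prime of this support is the only associated prime of some quotient. Hence
\[\mu_A(N',N)=\bigcap_{\fp\in\Supp(N/N')}\dn\fp.\]
In particular, $\Sigma(N',N)$ is the lower set of $P$ generated by the slopes $\dn\fp$ with $\fp\in\Ass(N/N')$.

If $\le$ is total, so is the order of $S$. If $\le$ is inclusion, $\mu_A(N',N)$ is determined by the intersection of the primes in $\Supp(N/N')$. This ideal increases when $N$ decreases, so (c) holds because $R$ is Noetherian. Theorem \ref{Thm: main} applies in both cases.

Let $D$ be a lower set of $P$. The set $Z$ of primes $\fp$ such that $\dn\fp$ is contained in no member of $D$ is stable under specialisation. Let $\Gamma_Z(M)$ be the largest submodule with support in $Z$. The quotient $M/\Gamma_Z(M)$ has no associated prime in $Z$, and it has the same localisations as $M$ outside $Z$. So
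\[\Ass(\Gamma_Z(M))=\Ass(M)\cap Z,\qquad\Ass(M/\Gamma_Z(M))=\Ass(M)\setminus Z.\]
Any $N$ with $\Ass(M/N)\cap Z=\varnothing$ contains $\Gamma_Z(M)$. Therefore
\begin{equation}\label{Equ: Gamma}
\tau(D)=\Gamma_Z(M)=\{m\in M\mid\dn\fp\notin D\text{ for all }\fp\in\Ass(Rm)\}.
\end{equation}
As $\Ass(Rm)$ is finite, $\tau$ turns unions of chains into intersections, and intersections of chains into unions. By Lemma \ref{Lem: D} (3), $\CC_\mu$ is stable under both operations.

If $(N',N)$ is a jump, then $N'=\tau(\Sigma(N'))$ and $N=\tau(\So(N'))$ by Lemma \ref{Lem: axioms} (3). The formulas for associated primes, applied to $M$ and to $N$, show that $\Ass(N/N')=\Ass(N)\setminus\Ass(N')$ and that this is the set of maximal elements of $\Ass(M/N')$. These sets are thus pairwise disjoint. Finally, let $\fp\in\Ass(M)$ and choose $m\in M$ with $Rm\cong R/\fp$. The union $N'$ of the terms omitting $m$ and the intersection $N$ of the terms containing $m$ form a jump, and $\fp\in\Ass(N)\setminus\Ass(N')$ by \eqref{Equ: Gamma}. The last two assertions of the theorem follow from this description and from Theorem \ref{Thm: main} (2).
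\end{proof}

\section{Comparison with the finite theory}

We no longer assume that $\LL$ is complete. In the first two subsections, $S$ is totally ordered.

\subsection{A criterion for finite filtrations}

\begin{proof}[Proof of Theorem \ref{Thm: criterion}]
Call $y\neq\bot$ \emph{closed} if $\mu_A(x)\ge\mu_A(y)$ implies $x\le y$. The closed elements form a chain containing $\top$, on which $\mu_A$ is strictly decreasing.

Suppose that \eqref{Equ: finite} has semi-stable steps of slopes $t_1>\cdots>t_n$. Lemma \ref{Lem: convex} (2) gives $\mu_A(a_i)=t_i$ by induction. For $x\ne\bot$, let $i(x)$ be the least $i$ with $x\le a_i$. For $i=i(x)$, one has
\begin{equation}\label{Equ: index}
\mu_A(x)\le\mu_A(a_{i-1},x\vee a_{i-1})\le t_i=\mu_A(a_i).
\end{equation}
It follows that the closed elements are exactly $a_1,\ldots,a_n$, which proves uniqueness. For $(\mathrm b')$, take $x\in X$ with $i(x)$ maximal, and $y=a_{i(x)}$. For $(\mathrm c')$, choose $N$ with $i(x_N)=i(x_{N+1})$, and put $y=a_{i(x_N)}$. By \eqref{Equ: index}, $\mu_A(y)\ge\mu_A(x_{N+1})>\mu_A(x_N)$.

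Conversely, assume $(\mathrm b')$ and $(\mathrm c')$. Let $x\ne\bot$. By $(\mathrm b')$, the set $\{x'\ne\bot\mid\mu_A(x')\ge\mu_A(x)\}$ has a greatest element, which is closed. Thus
\begin{equation}\label{Equ: closure}
\text{each $x\ne\bot$ lies below a closed element $y$ with $\mu_A(y)\ge\mu_A(x)$.}
\end{equation}
If $y_0<y_1<\cdots$ were closed, $(\mathrm b')$ would give an upper bound $y$ with $\mu_A(y)\ge\mu_A(y_N)$ for some $N$. Then $y\le y_N$, which is absurd. If $y_0>y_1>\cdots$ were closed, $(\mathrm c')$ would give $y\ge y_N$ with $\mu_A(y)>\mu_A(y_N)$. Then $y=y_N$, which is absurd too. So the closed elements form a finite chain $a_1<\cdots<a_n=\top$.

Put $a_0=\bot$ and $t_i=\mu_A(a_i)$, so that $t_1>\cdots>t_n$. Let $a_{i-1}<b\le a_i$. By \eqref{Equ: closure}, $\mu_A(b)\le t_i$. We deduce $\mu_A(a_{i-1},b)\le t_i$: this is the same statement if $i=1$, and it follows from Lemma \ref{Lem: convex} (2) and $t_{i-1}>t_i$ if $i>1$. Since $\mu_A(a_{i-1},a_i)\ge t_i$, the step $(a_{i-1},a_i)$ is semi-stable of slope $t_i$.
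\end{proof}

Under (b), the supremum of a non-empty set is the supremum of one of its finite subsets. Lemma \ref{Lem: convex} (3) then gives $(\mathrm b')$, as stated in the introduction.

\subsection{Completion of a game}

Recall that an \emph{ideal} of a lattice is a non-empty lower set stable under $\vee$, and that a \emph{filter} is a non-empty upper set stable under $\wedge$. Let $\mathscr I$ be the complete lattice of ideals of $\LL$. Let $\widehat\LL$ be the complete lattice of filters of $\mathscr I$, ordered by reverse inclusion. Principal ideals and principal filters give inclusions of bounded lattices $\LL\subseteq\mathscr I\subseteq\widehat\LL$, and the second one preserves all suprema. For $X\in\widehat\LL$ and $I\in\mathscr I$, the relation $X\le I$ means $I\in X$. The infimum of a non-empty chain in $\widehat\LL$ is the union of the corresponding filters. Hence
\begin{equation}\label{Equ: cocompact}
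\begin{gathered}
\text{if the infimum of a non-empty chain in $\widehat\LL$ is $\le I$, with $I\in\mathscr I$,}\\
\text{then some member of the chain is $\le I$.}
\end{gathered}
\end{equation}

\begin{defi}
For ideals $I\subsetneq J$, put
\[m(I,J)=\sup\{\mu_A(x,y)\mid x\in I,\ y\in J\setminus I,\ x<y\}.\]
We say that $(I,J)$ \emph{detects} a pair $(X,Y)\in P_<(\widehat\LL)$ if $X\le I$, $Y\le J$ and $Y\not\le I$. We define $\widehat\mu(X,Y)$ as the infimum of $m(I,J)$ over the pairs $(I,J)$ that detect $(X,Y)$.
\end{defi}

\begin{prop}\label{Pro: extension}
The function $\widehat\mu$ is convex, $\widehat\mu_A=\widehat\mu$, and point \textup{(1)} of Theorem \ref{Thm: completion} holds.
\end{prop}

\begin{proof}
A pair detecting $(Y,X\vee Y)$ also detects $(X\wedge Y,X)$, so $\widehat\mu$ is convex. If $X\le W<Y$, a pair detecting $(W,Y)$ also detects $(X,Y)$. Hence $\widehat\mu_{\max}(W,Y)\ge\widehat\mu(X,Y)$, and $\widehat\mu_A\ge\widehat\mu$. If $(I,J)$ detects $(X,Y)$, put $W=I\wedge Y$. Then $X\le W<Y$, and $(I,J)$ detects each $(W,Y')$ with $W<Y'\le Y$. So $\widehat\mu_{\max}(W,Y)\le m(I,J)$, and $\widehat\mu_A\le\widehat\mu$.

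Let $(x,y)\in P_<(\LL)$. By definition $\widehat\mu(x,y)\ge\mu_A(x,y)$. For $w\in\LL$ with $x\le w<y$, the pair of principal ideals $(w,y)$ detects $(x,y)$, and Lemma \ref{Lem: convex} (1) gives
\[m(w,y)\le\sup_{w<b\le y}\mu_A(w,b)\le\mu_{\max}(w,y).\]
Thus $\widehat\mu(x,y)=\mu_A(x,y)$, and semi-stability for $\widehat\mu$ implies semi-stability for $\mu$. If $(x,y)$ is semi-stable for $\mu$, the same inequality gives $m(x,y)\le\mu_A(x,y)$. As $(x,y)$ detects every $(x,Y)$ with $x<Y\le y$, it is semi-stable for $\widehat\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: completion}]
Theorem \ref{Thm: main} applies to $\widehat\mu$. Let $\widehat\CC$ be its Harder-Narasimhan filtration, with terms $F(t)$ and $G(t)$ as in Proposition \ref{Pro: total}. We claim that
\begin{equation}\label{Equ: continuity}
G(t)=\sup_{r>t}F(r),\qquad F(t)=\inf_{s<t}G(s).
\end{equation}

Let $I_t$ be the ideal generated by the $y\in\LL\setminus\{\bot\}$ with $\mu_A(y)>t$. By Propositions \ref{Pro: total} (1) and \ref{Pro: extension}, one has $I_t\le\sup_{r>t}F(r)\le G(t)$. Let $x\in I_t$ and $y>x$ satisfy $\mu_A(x,y)>t$; we show that $y\in I_t$. By Lemma \ref{Lem: convex} (3), there is $x'\ge x$ with $x'=\bot$ or $\mu_A(x')>t$. If $y\le x'$ we are done. Otherwise Lemma \ref{Lem: convex} gives first $\mu_A(x',x'\vee y)>t$ and then $\mu_A(x'\vee y)>t$, so again $y\in I_t$. It follows that $\widehat\mu(I_t,Y)\le m(I_t,\LL)\le t$ for every $Y>I_t$. Thus $G(t)\le I_t$. This proves $G(t)=I_t$ and the first equality.

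The second equality is trivial if $t$ is the least element of $S$. Otherwise put $X=\inf_{s<t}I_s$, so that $X\ge F(t)$. We may assume $X\ne\bot$. Let $(I,J)$ detect $(\bot,X)$. By \eqref{Equ: cocompact}, there is $s_0<t$ with $I_{s_0}\subseteq J$. If $s_0\le s<t$, then $I_s\subseteq J$ and $I_s\not\subseteq I$. So some $y\in J\setminus I$ has $\mu_A(y)>s$, and $m(I,J)>s$. As this holds for all such $s$, we get $m(I,J)\ge t$. Therefore $\widehat\mu(\bot,X)\ge t$, and $X\le F(t)$. This proves \eqref{Equ: continuity}.

For a lower set $D$ of $S$, put $\theta(D)=F(t)$ if $D=\{s\mid s<t\}$, and $\theta(D)=G(t)$ if $D=\{s\mid s\le t\}$. This is a well-defined order-reversing map onto $\widehat\CC$. Let $(D_i)$ be a non-empty family of lower sets. If its union is not one of the $D_i$, then it has no greatest element, so it equals $\{s\mid s<t\}$ for some $t$. Each $s<t$ lies in some $D_i$, and \eqref{Equ: continuity} gives $\inf_i\theta(D_i)=F(t)$. Likewise, if the intersection is not one of the $D_i$, then it equals $\{s\mid s\le t\}$ for some $t$. Each $r>t$ lies outside some $D_i$, and $\sup_i\theta(D_i)=G(t)$. Hence $\widehat\CC$ is stable under infima and suprema.

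Finally, let $X<Y$ be in $\widehat\CC$. Choose $I\in\mathscr I$ with $X\le I$ and $Y\not\le I$. Let $X'$ be the supremum of the terms $\le I$, and $Y'$ the infimum of the other terms. Both are terms, $X'\le I$, and $Y'\not\le I$ by \eqref{Equ: cocompact}. So $(X',Y')$ is a jump with $X\le X'<Y'\le Y$. The assertion on slopes is Theorem \ref{Thm: main} (1).
\end{proof}

\subsection{Limits of the theory}\label{Sec: limits}

We first show that completeness is exactly the condition on $\LL$ required in Theorem \ref{Thm: main}.

\begin{prop}
A bounded lattice $\LL$ is complete if and only if every convex pay-off function $P_<(\LL)\to\{0,1\}$ has a Harder-Narasimhan filtration.
\end{prop}

\begin{proof}
One direction is Theorem \ref{Thm: main}. For the other, it suffices to find a supremum for each non-empty $X\subseteq\LL\setminus\{\bot\}$. Put $\mu(x,y)=1$ if some $z\in X$ satisfies $z\le y$ and $z\not\le x$, and $\mu(x,y)=0$ otherwise. This function is convex, and $\mu_A(z)=1$ for $z\in X$. A Harder-Narasimhan filtration has at most three terms by Lemma \ref{Lem: axioms} (1). So $(\mathrm b')$ holds, and $X$ has an upper bound $y$ with $\mu_A(y)=1$. If an upper bound $u$ satisfied $y\not\le u$, we would have $\mu_A(y)\le\mu_{\max}(y\wedge u,y)=0$. Hence $y=\sup X$.
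\end{proof}

\begin{exem}\label{Ex: naive}
Consider the filtrations that are stable under suprema and infima and whose jumps are semi-stable with strictly decreasing slopes.

They need not exist, even under (b). Let $\LL$ be the chain $\bot<z<\cdots<x_1<x_0=\top$, and let $S=[-\infty,+\infty]$. Put $\mu(\bot,z)=-1$, and $\mu(a,x_n)=n$ for all $a<x_n$. Then $\mu_A=\mu$, and $(a,x_n)$ is semi-stable only for $a=x_{n+1}$. A filtration as above would contain every $x_n$, hence $z$. Its first jump would then have the smallest slope. The Harder-Narasimhan filtration is $\LL\setminus\{z\}$.

They need not be unique, even under (b) and (c). In Theorem \ref{Thm: modules}, take $R=M=\mathbb Z$ with the order $(0)<(2)<(3)<(5)<\cdots$. Both $0\subset\mathbb Z$ and
\[0\subset\cdots\subset30\mathbb Z\subset6\mathbb Z\subset2\mathbb Z\subset\mathbb Z\]
are filtrations as above. Only the first satisfies (H1).
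\end{exem}

The remaining examples concern partially ordered pay-offs. Let $Q$ be an ordered set and $S$ the lattice of its lower sets. Let $\LL$ be the lattice of all subsets of $Q$; if $Q$ has no infinite descending sequence, we may take instead the lattice of upper sets. Let $\mu(A,B)$ be the lower set generated by $B\setminus A$. This function is convex, and $\mu_{\max}=\mu$.

For any $A\subsetneq B$ in $\LL$ there is $q\in B\setminus A$ with $B\setminus\{q\}\in\LL$, and then $\mu_A(A,B)\subseteq\dn q$. If $B$ is the smallest member of $\LL$ containing $A$ and a given $q\notin A$, then $\mu_A(A,B)=\dn q$. So $\Sigma(A,B)$ is always generated by the slopes $\dn q$ with $q\in B\setminus A$. Thus $(A',B')\prec(A,B)$ if and only if each element of $B'\setminus A'$ is strictly smaller than some element of $B\setminus A$.

\begin{exem}
Let $Q$ consist of two incomparable elements. Then $\mu_A(Q)=\varnothing$ and $\mu_A(\{q\})=\{q\}$, so $(\varnothing,Q)$ is not semi-stable. The two filtrations with semi-stable steps are exchanged by the symmetry of $Q$, and no rule invariant under isomorphisms can select one of them. Semi-stability must therefore be relaxed in any uniqueness theorem for general $S$. Here $(\varnothing,Q)$ is Pareto semi-stable.
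\end{exem}

\begin{exem}
Let $Q=\mathbb N\sqcup\{*\}$, where $*$ is incomparable with the integers, and let $\LL$ be the lattice of upper sets. It satisfies (b). Suppose that $\CC$ is a Harder-Narasimhan filtration. By (H2), each non-empty term contains $*$ and meets $\mathbb N$. The non-empty terms $B$ are thus those for which the slope $\{*\}$ is not in $\Sigma(B)$. By Lemma \ref{Lem: axioms} (2) there is a least one, so $\CC$ has a jump $(\varnothing,B)$. If $n=\min(B\cap\mathbb N)$, this jump dominates $(B\setminus\{n\},B)$, contrary to Proposition \ref{Pro: finite}. So existence can fail without $(\mathrm c^*)$.
\end{exem}

\begin{exem}
Let $Q=\mathbb Z\times\{1,2\}$ be the union of two mutually incomparable copies of $\mathbb Z$, and let $\LL$ be the lattice of all subsets. Fix $k\in\mathbb Z$. The sets
\[(\mathbb Z_{\ge n}\times\{1\})\cup(\mathbb Z_{\ge n+k}\times\{2\}),\qquad n\in\mathbb Z,\]
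together with $\varnothing$ and $Q$, form a filtration stable under intersections. It satisfies (H1) and (H2) by the description of $\prec$ given above. So uniqueness can fail without $(\mathrm c^*)$.

Changing the definition does not help. For each $k$, exchanging $(n,1)$ and $(n+k,2)$ for all $n$ is an involutive automorphism of the game. An involution that preserves a chain fixes each of its terms, and these involutions generate a group acting transitively on $Q$. The only filtration invariant under all automorphisms is therefore $\{\varnothing,Q\}$. Its single step is not even Pareto semi-stable, since it dominates $(Q\setminus\{q\},Q)$ for every $q\in Q$.
\end{exem}

\begin{thebibliography}{99}

\bibitem{Bou} N. Bourbaki, \emph{Alg\`ebre commutative, Chapitres 1 \`a 4}, Masson, Paris, 1985.

\bibitem{Bri} T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

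\bibitem{Chen} H. Chen, \emph{Harder-Narasimhan categories}, J. Pure Appl. Algebra \textbf{214} (2010), 187--200.

\bibitem{CJ} H. Chen and M. Jeannin, \emph{Harder-Narasimhan games}, arXiv:2306.08283.

\bibitem{CM} H. Chen and A. Moriwaki, \emph{Arakelov geometry over adelic curves}, Lecture Notes in Math. 2258, Springer, 2020.

\bibitem{Cor} C. Cornut, \emph{On Harder-Narasimhan filtrations and their compatibility with tensor products}, Confluentes Math. \textbf{10} (2018), no.~2, 3--49.

\bibitem{Dic} S. E. Dickson, \emph{A torsion theory for Abelian categories}, Trans. Amer. Math. Soc. \textbf{121} (1966), 223--235.

\bibitem{HN} G. Harder and M. S. Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. \textbf{212} (1975), 215--248.

\bibitem{Joy} D. Joyce, \emph{Configurations in abelian categories. III. Stability conditions and identities}, Adv. Math. \textbf{215} (2007), 153--219.

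\bibitem{Kur} D. Kuroiwa, \emph{On set-valued optimization}, Nonlinear Anal. \textbf{47} (2001), 1395--1400.

\bibitem{Li} Y. Li, \emph{Categorification of Harder-Narasimhan theory via slope functions}, arXiv:2107.07743.

\bibitem{Li2} Y. Li, \emph{On coprimary filtrations}, arXiv:2410.11606.

\bibitem{RZ} J. R\'ios Montes and A. Zald\'ivar, \emph{Dimension and decomposition in modular upper-continuous lattices}, arXiv:1511.09172.

\bibitem{Rud} A. Rudakov, \emph{Stability for an abelian category}, J. Algebra \textbf{197} (1997), 231--245.

\bibitem{TT} A. Tattar and H. Treffinger, \emph{Weak stability conditions and the space of chains of torsion classes}, arXiv:2306.08589.

\bibitem{Tre} H. Treffinger, \emph{An algebraic approach to Harder-Narasimhan filtrations}, arXiv:1810.06322.

\bibitem{Yuan} Y. Yuan, \emph{Formalization of Harder-Narasimhan theory}, arXiv:2509.19632.

\end{thebibliography}

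\end{document}
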